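\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
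\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The McKay correspondence for arbitrary normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla and Romano-Vel\'azquez classified the special reflexive modules on complex normal Gorenstein surface singularities in terms of divisorial valuations. We remove the Gorenstein hypothesis and all restrictions on the characteristic and the residue field: the non-free indecomposable special modules correspond to the divisors along which the minimal order of a canonical form is zero. In the same generality we prove a multiplication formula for all reflexive modules. It says that the first Chern class fails to be additive on an almost split sequence exactly when the sequence ends in a special module, and that the defect is then supported on the corresponding divisor. For an algebraically closed residue field we also obtain the edges of the correspondence, by computing the quiver of the category of special modules from intersection numbers.
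\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a rational double point the McKay correspondence \cite{McK} has two halves. The first, in the form given by Artin and Verdier \cite{AV}, says that the first Chern class matches the non-free indecomposable reflexive modules with the exceptional curves of the minimal resolution. The second recovers the edges of the dual graph from the modules. It was explained geometrically by Esnault and Kn\"orrer \cite{EK}, and Auslander \cite{Au} expressed it through almost split sequences.

For rational singularities both halves survive if one restricts to \emph{special} modules. Wunram \cite{Wu}, building on Esnault \cite{Es}, proved the bijection; a proof in arbitrary characteristic is in \cite{Ue}. For quotient singularities Wunram also extended the multiplication formula of \cite{EK}, which computes the first Chern class of the middle term of an almost split sequence. Using the tilting bundles of Van den Bergh \cite{VdB}, Wemyss \cite{We} computed the irreducible maps between the special modules of a rational singularity.

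Much less is known for non-rational singularities. Kahn \cite{Ka} studied the minimally elliptic ones, and N\'emethi and Romano-Vel\'azquez \cite{NR} studied modules of rank one over rational and minimally elliptic singularities. The closest result to ours is due to Fern\'andez de Bobadilla and Romano-Vel\'azquez \cite{FR}. They defined special modules on any complex normal surface singularity. For a \emph{Gorenstein} singularity they proved that the non-free indecomposable ones correspond to the divisors along which the Gorenstein form has neither a zero nor a pole \cite[Theorem 2.6]{FR}. They left open the edges of the correspondence and the structure of the category.

Here we establish both halves without the Gorenstein hypothesis. We obtain:
\begin{itemize}
\item the classification of special modules, with their ranks and Chern classes, over every normal surface singularity, in any characteristic and with any residue field;
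\item the multiplication formula for all almost split sequences, in the same generality;
\item for an algebraically closed residue field, the quiver of the category of special modules and, in the Gorenstein case, their almost split sequences.
\end{itemize}
We do not classify the non-special modules, and we do not treat the deformation and moduli questions of \cite{FR}. The next section gives the precise statements and says where the methods come from.

\section{Description of results}

\subsection{Setting and notation}
A \emph{normal surface singularity} is a non-regular, normal, excellent, henselian local domain $(R,\mm,k)$ of dimension two with a canonical module $\omega_R$. This includes all singular complete normal local domains of dimension two, and the local rings of singular normal complex surface germs. Modules are finitely generated and sheaves are coherent. Put $X=\Spec R$ and $U=X\setminus\{\mm\}$.

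A resolution is a proper birational morphism $\pi\colon Y\to X$ with $Y$ regular. Its reduced exceptional curve is $E$, and we identify $Y\setminus E$ with $U$, so that $\omega_R=H^0(U,\omega_Y)$. We write $\ell$ for length over $R$ and $h^i=\ell(H^i)$. Degrees and intersection numbers are taken over $k$. The geometric genus is $p_g=h^1(\OO_Y)$. A sheaf is \emph{generated} if it is generated by its global sections, and \emph{generically generated} if this holds outside finitely many closed points.

A \emph{divisor over $X$} is a component $F$ of $E$ for some resolution, identified with its strict transforms. Put
\[
a(F)=\min\{\ord_F\beta : 0\neq\beta\in\omega_R\},\qquad m(F)=\min\{\ord_Ff : 0\ne f\in\mm\},
\]
where $\beta$ is viewed as a rational section of $\omega_Y$. The integer $a(F)$ is the \emph{minimal canonical order} of \cite[\S5]{FR}. On a resolution $Y$ define the cycles
\[
C=\sum_{a(F)<0}-a(F)F,\qquad P=\sum_{a(F)>0}a(F)F,\qquad Z=\sum m(F)F,
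\]
the sums being over the components of $E$.

\begin{definition}
A divisor $F$ over $X$ is \emph{crepant} if $a(F)=0$. A resolution is \emph{small} if $P=0$.
\end{definition}

If $R$ is Gorenstein, $a(F)$ is the usual discrepancy. In general it is not; see Example~\ref{ex:cone}.

The \emph{full sheaf} of a reflexive module $M$ on $Y$ is $\cM=(\pi^*M)^{\vee\vee}$. It is a generically generated vector bundle with $H^0(\cM)=M$. We say that $Y$ is \emph{adapted} to $M$ if $\cM$ is generated. In that case the full sheaf on any resolution dominating $Y$ is the pullback of $\cM$. Hence for a divisor $F$ over $X$ we may define $c_1(M)\cdot F$ as the degree of $\cM|_F$ on any adapted resolution where $F$ appears.

\begin{definition}[\cite{FR}]
A reflexive module $M$ is \emph{special} if its full sheaf satisfies $h^1(\cM^\vee)=p_g\rk M$ on every resolution.
\end{definition}

\subsection{The classification of special modules}

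\begin{theorem}\label{th:vertices}
Let $R$ be a normal surface singularity. For every crepant divisor $F$ there is a unique indecomposable special module $M_F$ with $c_1(M_F)\cdot F\neq0$. The assignment $F\mapsto M_F$ is a bijection from the set of crepant divisors onto the set of isomorphism classes of non-free indecomposable special modules. Moreover:
\begin{enumerate}
\item $c_1(M_F)\cdot G=0$ for every divisor $G\neq F$, and $\rk M_F=m(F)\,(c_1(M_F)\cdot F)$. If $k$ is algebraically closed, then $c_1(M_F)\cdot F=1$.
\item A special module $M$ is determined by its rank and the integers $c_1(M)\cdot F$.
\item If $R$ is rational, the crepant divisors are the curves of the minimal resolution. Otherwise there are infinitely many.
\end{enumerate}
\end{theorem}

This contains Wunram's bijection and \cite[Theorem 2.6]{FR}.

\subsection{The multiplication formula}
Let $M$ be any non-free indecomposable reflexive module. By Auslander's theorem (\cite{Au}, \cite[Chapter 13]{LW}) there is a non-split exact sequence
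\begin{equation}\label{eq:AR}
0\to T\to N\to M\to0,\qquad T=(M\otimes\omega_R)^{\vee\vee},
\end{equation}
such that every map from a reflexive module to $M$ which is not a split epimorphism factors through $N$. This is the almost split sequence ending in $M$. On a resolution adapted to its three terms, the full sheaves form a complex
\begin{equation}\label{eq:ARY}
0\to\cT\to\cN\to\cM\to0,
\end{equation}
which is exact except possibly at $\cN$. We will see that the small resolutions form a directed set.

\begin{theorem}\label{th:mult}
Let $R$ be a normal surface singularity and $M$ a non-free indecomposable reflexive module. On every sufficiently high small resolution the following holds.
\begin{enumerate}
\item If $M$ is not special, then \eqref{eq:ARY} is exact, so $\det\cN\cong\det\cT\otimes\det\cM$.
\item If $M=M_F$, then the homology of \eqref{eq:ARY} is a torsion-free $\OO_F$-module $\cS_F$ of some rank $e_F\geq1$, so $\det\cN\cong\det\cT\otimes\det\cM\otimes\OO_Y(e_FF)$.
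\end{enumerate}
If $k$ is algebraically closed, then $F\cong\mathbb{P}^1$, $\cS_F=\OO_F(-1)$ and $e_F=1$.
\end{theorem}

Thus both the special modules and their divisors can be read off from the Chern classes of the almost split sequences, with no cohomological definition.

\subsection{The edges}
Every crepant divisor $F$ appears on a small resolution on which it is disjoint from $C$. On such a resolution the numbers $F^2$, $Z\cdot F$ and $F\cdot G$ no longer depend on the resolution (Section~\ref{sec:graph}). The \emph{crepant graph} $\Gamma$ has the crepant divisors as vertices and $F\cdot G$ edges between $F\neq G$. For a rational singularity it is the dual graph of the minimal resolution.

For indecomposable special modules $A,A'$ let $\rad(A,A')$ be the module of non-isomorphisms $A\to A'$. Let $\rad^2(A,A')$ be spanned by the compositions $A\to A''\to A'$ of two non-isomorphisms, with $A''$ indecomposable and special. The number of arrows $A\to A'$ in the quiver of the category of special modules is the dimension of the $k$-vector space $\Irr(A,A')=\rad(A,A')/\rad^2(A,A')$.

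\begin{theorem}\label{th:edges}
Let $R$ be a normal surface singularity with $k$ algebraically closed. For all crepant divisors $F$ and $G$,
\begin{align*}
\dim\Irr(M_F,M_G)&=\max(0,F\cdot G), & \dim\Irr(M_F,R)&=-Z\cdot F,\\
\dim\Irr(R,M_F)&=\max(0,\,2+F^2-Z\cdot F), & \dim\Irr(R,R)&=0.
\end{align*}
In particular, after deleting the vertex $R$, the quiver is the double of $\Gamma$.
\end{theorem}

For rational singularities these are the formulas of Wemyss \cite{We}.

\begin{corollary}\label{cor:gor}
Let $R$ be Gorenstein with $k$ algebraically closed. The almost split sequence ending in $M_F$ is
\[
0\to M_F\to R^{-Z\cdot F}\oplus\bigoplus_{G\text{ adjacent to }F}M_G\to M_F\to0 .
\]
So the modules $M_F$ form a union of components of the stable Auslander--Reiten quiver of $R$, and this union is the double of $\Gamma$. If $R$ is not rational, all these components are of type $A_\infty$.
\end{corollary}

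\subsection{The method}
We take adapted resolutions from \cite{FR}, and the construction of modules from curvettes from \cite{AV,Es,Wu,FR}. The cycle $C$ is Reid's cohomological cycle \cite[\S4.8]{Re}. Okuma, Watanabe and Yoshida \cite{OWY} characterized their $p_g$-cycles by triviality on $C$ and constructed them by blowing up points of $C$. This is the model, in rank one, for Propositions~\ref{prop:small} and~\ref{prop:wunram}.

Our main tool is the kernel $\Hb(\cF)$ of $H^1(\cF)\to H^1(\cF|_C)$. It behaves as $H^1$ does on a rational singularity, and it takes over the role that Gorenstein duality plays in \cite{FR}. Uniqueness of $M_F$ comes from a lifting property for extensions, so no Bertini theorem is needed. For Theorem~\ref{th:edges} we contract $C$. Van den Bergh's theorem applies to the resulting surface, and we can then compute as Wemyss does.

\section{The cohomological cycle and small resolutions}

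We use the following standard facts; see \cite{Li1,Li2} and \cite[Chapters 2 and 10]{Ko}.
\begin{itemize}
\item Resolutions exist, and any two are dominated by a third. A morphism between resolutions is a composition of blow-ups of closed points. Pullback along it preserves the cohomology of vector bundles, and so is fully faithful on them.
\item $E$ is connected and its intersection form is negative definite. On the minimal resolution $\omega_Y$ has non-negative degree on each component of $E$.
\item $H^1(\omega_Y)=0$. The functor $H^1$ is right exact and takes values of finite length.
\item For an effective exceptional cycle $W$, the sheaf $\omega_W=\omega_Y(W)/\omega_Y$ is dualizing: for an $\OO_W$-module $\cF$, the module $H^1(\cF)$ is functorially Matlis dual to $\Hom(\cF,\omega_W)$.
\end{itemize}
If $\cG$ is generated, the kernel of the surjection $\pi^*H^0(\cG)\to\cG$ is torsion. Hence
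\begin{equation}\label{eq:hom}
\Hom(\cG,\cV)=\Hom_R(H^0(\cG),H^0(\cV))\qquad\text{for $\cG$ generated and $\cV$ torsion-free.}
\end{equation}

\subsection{Cohomology away from $C$}
Fix a resolution $Y$. For a sheaf $\cF$ on $Y$ put
\[
\Hb(\cF)=\ker\bigl(H^1(\cF)\to H^1(\cF|_C)\bigr)=\operatorname{im}\bigl(H^1(\cF(-C))\to H^1(\cF)\bigr).
\]
The two descriptions agree because $H^1$ is right exact. If the support of $\cF$ misses $C$, then $\Hb(\cF)=H^1(\cF)$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item $\Hb(\OO_Y)=0$ and $h^0(\omega_C)=p_g$. The map $\omega_R\to H^0(\omega_C)$ is onto, and $\omega_C$ is generically generated.
\item If $\Hb(\cF)=0$ and $\cG$ is generically generated, then $\Hb(\cF\otimes\cG)=0$. In particular $\Hb(\cG)=0$.
\item Let $0\to\cF'\to\cF\to\cF''\to0$ be exact. If $\Hb(\cF')=0$ and the support of $\cF''$ misses $C$, then $H^0(\cF)\to H^0(\cF'')$ is onto.
\item If $\cF$ is a vector bundle with $\Hb(\cF)=0$, then $H^0(U,\cF^\vee\otimes\omega_Y)=H^0(Y,\cF^\vee\otimes\omega_Y(C))$.
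\item A generically generated sheaf is generated at every point outside $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every cycle $W\geq C$ we have $H^0(\omega_Y(W))=\omega_R$. Since $H^1(\omega_Y)=0$, it follows that $H^0(\omega_W)=\omega_R/H^0(\omega_Y)$. By duality $h^1(\OO_W)=h^1(\OO_C)$ for all such $W$, and the theorem on formal functions gives $H^1(\OO_Y)\cong H^1(\OO_C)$. By the definition of $C$, the module $\omega_R$ generates $\omega_Y(C)$ at the generic points of $C$.

(2) There is a map $\cF^n\to\cF\otimes\cG$ with cokernel of finite length. So $H^1(\cF(-C))^n\to H^1(\cF\otimes\cG(-C))$ is onto, and hence so is $\Hb(\cF)^n\to\Hb(\cF\otimes\cG)$.

(3) The injective map $H^1(\cF')\to H^1(\cF'|_C)=H^1(\cF|_C)$ factors through $H^1(\cF)$.

(4) For $W\geq C$ the surjections $H^1(\cF)\to H^1(\cF|_W)\to H^1(\cF|_C)$ have bijective composition. By duality the inclusion $H^0(\cF^\vee\otimes\omega_C)\subset H^0(\cF^\vee\otimes\omega_W)$ is an equality. So every section of $\cF^\vee\otimes\omega_Y(W)$ lies in $\cF^\vee\otimes\omega_Y(C)$. Every section over $U$ arises in this way for some $W$.

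(5) Let $\cF'\subset\cF$ be generated by $H^0(\cF)$, and let $\cF_1/\cF'$ be the part of the finite length sheaf $\cF/\cF'$ supported outside $C$. The map $H^0(\cF_1)\to H^0(\cF_1/\cF')$ is zero, and it is onto by (2) and (3). So $\cF_1=\cF'$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $W$ be $Y$ or $C$. Let $\cV$ be a vector bundle of rank $r$ on $W$, generated by sections $s_1,\dots,s_n$, and of degree zero on every component of $E$ in $W$. Then on each connected component of $W$ some $r$ of the $s_i$ form a basis of $\cV$.
\end{lemma}

\begin{proof}
Choose $r$ of them which form a basis at one closed point. On each component of $E$ in $W$ their determinant vanishes identically or nowhere. So it vanishes at no closed point of that connected component.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cA$ be a line bundle and $\cV$ a vector bundle of rank $r$ on $C$, both generically generated. Then $h^0(\cV\otimes\cA)\geq r\,h^0(\cA)$. If $\cV$ is generated, equality holds if and only if $\cV$ has degree zero on every component of $C$.
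\end{lemma}

\begin{proof}
The ``if'' part follows from Lemma~\ref{lem:trivial}. For the rest we may assume that $k$ is infinite, because the flat base change $R\to R[t]_{\mm R[t]}$ preserves lengths, degrees and the hypotheses on $\cA$ and $\cV$.

Let $\Xi$ be a finite set of closed points at which $\cV$ is generated, meeting every component of $C$. Then $r$ general sections give a map $\phi\colon\OO_C^r\to\cV$ which is an isomorphism along $\Xi$. It is injective, since $C$ has no embedded points. This proves the inequality.

If $\cV$ is generated, we may take $\Xi$ to contain the base points of $\cA$. In case of equality all sections of $\cV\otimes\cA$ come from $\cA^r$, and they generate $\cV\otimes\cA$ outside $\Xi$. So $\phi$ is onto outside $\Xi$ as well, and $\cV$ is trivial.
\end{proof}

\subsection{Small resolutions}

\begin{lemma}\label{lem:P}
On any resolution $P$ is disjoint from $C$, and $H^0(\omega_Y|_P)=H^1(\omega_Y|_P)=0$.
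\end{lemma}

\begin{proof}
The sheaf $\omega_Y(C-P)$ is generically generated and its module of sections is $\omega_R$. So $\cA=\omega_C(-P)\subset\omega_C$ is generically generated, and $h^0(\cA)=h^0(\omega_C)$ by Lemma~\ref{lem:H}(1). By duality the surjection $H^1(\OO_C)\to H^1(\OO_C(P))$ is bijective. Therefore $H^0(\OO_C(P))$ maps onto the finite length sheaf $\OO_C(P)/\OO_C$, and $\OO_C(P)$ is generated. Lemma~\ref{lem:rigid} with $\cV=\OO_C(P)$ now shows that $P$ meets no component of $C$.

We thus have an exact sequence $0\to\omega_Y(C-P)\to\omega_Y(C)\to\omega_Y|_P\to0$. The map $H^0(\omega_Y(C))\to H^0(\omega_Y|_P)$ is zero, and it is onto by Lemma~\ref{lem:H}(2),(3). Finally, $H^1(\omega_Y|_P)$ is a quotient of $H^1(\omega_Y)=0$.
\end{proof}

\begin{proposition}\label{prop:small}
\begin{enumerate}
\item The minimal resolution is small.
\item A divisor whose centre on a resolution $Y$ is a closed point outside $C$ has $a>0$. If $Y$ is small, so is its blow-up at a closed point of $C$.
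\item Let $D$ be an integral curve on a resolution, not contained in $C$. Repeatedly blowing up points of $D\cap C$ makes the strict transform of $D$ disjoint from the cycle $C$ after finitely many steps.
\item On a small resolution, every closed point of $C$ is the centre of a crepant divisor.
\item Any two small resolutions are dominated by a third. Fix finitely many reflexive modules and crepant divisors. Every sufficiently high small resolution is adapted to the modules, the divisors appear on it and are disjoint from $C$, and $\omega_Y(C)$ and $\OO_Y(-Z)$ are generated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemmas~\ref{lem:P} and~\ref{lem:H}(2), $H^1(\OO_P)=\Hb(\OO_P)=0$. So $0=\chi(\omega_Y|_P)=h^0(\OO_P)+\omega_Y\cdot P$. If $P\neq0$ this gives $\omega_Y\cdot P<0$, which is impossible on the minimal resolution.

(2) For the blow-up $\sigma\colon Y'\to Y$ of $y$, with exceptional curve $G$, we have $\omega_{Y'}=(\sigma^*\omega_Y)(G)$. The first claim follows, because the elements of $\omega_R$ are regular sections of $\omega_Y$ outside $C$. If $y\in C$, then $G$ meets the strict transform of $C$, so $a(G)\leq0$ by Lemma~\ref{lem:P}.

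(3) If $y\in D\cap C$, the same formula gives $C'\leq\sigma^*C-G$ for the new cycle $C'$. So the strict transform $D'$ satisfies $0\leq C'\cdot D'<C\cdot D$.

(4) Apply (3) to a non-exceptional integral curve $D$ through the point. Such a curve is finite over the henselian scheme $X$, so it is local, and the same holds for its strict transforms. Thus all the centres lie over the given point. The last exceptional curve meets the strict transform of $D$, so it is not in $C$. By (2) it is crepant.

(5) A divisor with $a\leq0$ appears after finitely many blow-ups of its centres. By (2) these centres lie in $C$ and smallness is preserved. So, given small $Y_1$ and $Y_2$, there is a small $Y_3\to Y_1$ on which all exceptional curves of $Y_2$ appear. By Zariski's main theorem $Y_3$ dominates $Y_2$. Crepant divisors are separated from $C$ by (3).

Generators of a reflexive module $M$ define a rational map from $Y$ to a Grassmannian. Its points of indeterminacy are the points where $\cM$ is not generated, and they lie in $C$ by Lemma~\ref{lem:H}(5). So the elimination of indeterminacy preserves smallness, and it ends in an adapted resolution. This applies to $\omega_R$, whose full sheaf on a small resolution is $\omega_Y(C)$. It applies in the same way to $\mm=H^0(\OO_Y(-Z))$. All these properties persist on higher small resolutions.
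\end{proof}

\subsection{The crepant graph}\label{sec:graph}
By Proposition~\ref{prop:small}(2), a morphism $Y'\to Y$ of small resolutions is an isomorphism over $Y\setminus C$. So once a crepant divisor $F$ is disjoint from $C$ on a small resolution, a neighbourhood of $F$ no longer changes. The other components of $E$ meeting $F$ are crepant, and no crepant divisor appearing later meets $F$. This defines the numbers $F\cdot G$ and $Z\cdot F$, and shows that $\Gamma$ is locally finite.

For the rest of this section let $k$ be algebraically closed. Every reduced cycle $W$ disjoint from $C$ has $H^1(\OO_W)=\Hb(\OO_W)=0$. Hence crepant divisors disjoint from $C$ are smooth rational curves, and $\Gamma$ is a forest without multiple edges.

Let $Y$ be small with $\omega_Y(C)$ generated, and let $\sigma$ be the blow-up of $y\in C$, with exceptional curve $G$. The full sheaf of $\omega_R$ pulls back, so $C'=\sigma^*C-G$. Thus $G$ is crepant if and only if $C$ has multiplicity one at $y$. In that case $G$ meets $C'$ in a single point, again of multiplicity one. Repeating this, we see that the crepant divisors with centre $y$ form a ray $F_1,F_2,\dots$ in $\Gamma$, with $F_n^2=-2$.

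\begin{lemma}\label{lem:rays}
If $R$ is Gorenstein and not rational, every component of $\Gamma$ is such a ray.
\end{lemma}

\begin{proof}
On the minimal resolution $\omega_Y\cong\OO_Y(-C)$ is nef and $C\neq0$, so $C$ contains every component of $E$. Given a crepant divisor, blow up its centres until the centre $y$ first has multiplicity one on $C$. At that stage every component of $E$ still lies in $C$. So the ray over $y$ has no other neighbours in $\Gamma$.
\end{proof}

\begin{example}\label{ex:cone}
Let $R$ be the completed section ring of a line bundle of degree $d\geq2g$ on a smooth projective curve $E$ of genus $g\geq2$. This ring is neither rational nor Gorenstein. The minimal resolution has exceptional curve $E$, and $p_g=g=h^1(\OO_E)$. So $C=Z=E$, and both $\omega_Y(E)$ and $\OO_Y(-E)$ are generated. Hence $\Gamma$ consists of one ray $(F_{p,n})_{n\geq1}$ for each closed point $p\in E$, with $m(F_{p,n})=n$. By Theorem~\ref{th:vertices}, the non-free indecomposable special modules of each rank are in bijection with the points of $E$. The usual numerical discrepancy of $F_{p,n}$ is $-n(2g-2)/d$, which is not zero.
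\end{example}

\section{The classification of special reflexive modules}

\subsection{Wunram bundles}

\begin{definition}
A \emph{Wunram bundle} on a resolution $Y$ is a generated vector bundle $\cM$ with $h^1(\cM^\vee)=p_g\rk\cM$.
\end{definition}

This property is preserved by pullback to higher resolutions. By (1) below it also passes to direct summands.

\begin{proposition}\label{prop:wunram}
\begin{enumerate}
\item A generically generated vector bundle $\cM$ has $h^1(\cM^\vee)\geq p_g\rk\cM$.
\item A generated vector bundle $\cM$ is a Wunram bundle if and only if $\Hb(\cM^\vee)=0$ and $\cM$ has degree zero on every component of $C$.
\item Let $Y$ be adapted to a reflexive module $M$. Then $M$ is special if and only if its full sheaf on $Y$ is a Wunram bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
By duality on $C$ we have $h^1(\cM^\vee)=\ell(\Hb(\cM^\vee))+h^0(\cM\otimes\omega_C)$. So (1) and (2) follow from Lemma~\ref{lem:rigid} with $\cA=\omega_C$.

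For (3) we argue as in \cite[\S5]{FR}. Suppose that the full sheaf on $Y$ is a Wunram bundle. Let $Y_1$ be any resolution, and choose $\sigma\colon Y_2\to Y_1$ with $Y_2$ dominating $Y$. The full sheaf $\cM_2$ on $Y_2$ is a Wunram bundle. By adjunction the full sheaf $\cM_1$ on $Y_1$ satisfies $\cM_1^\vee=\sigma_*(\cM_2^\vee)$. The Leray spectral sequence gives $h^1(\cM_1^\vee)\leq h^1(\cM_2^\vee)=p_g\rk M$, and (1) gives equality. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:colength}
Let $\cM$ be a Wunram bundle and $M=H^0(\cM)$. Then $\ell(M^{\vee\vee}/M)=c_1(\cM)\cdot P$. In particular, on a small resolution $\cM$ is the full sheaf of a special module.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:H}(2), $\Hb(\cM^\vee\otimes\omega_Y(C-P))=0$. Lemma~\ref{lem:H}(4) then gives $M^{\vee\vee}=H^0(U,\cM)=H^0(\cM(P))$. Since $P$ misses $C$, Lemma~\ref{lem:H}(3) gives $M^{\vee\vee}/M=H^0(\cM(P)|_P)$.

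By Lemma~\ref{lem:P} and duality, $\OO_P(P)$ has no cohomology. The sheaf $\cM(P)|_P$ is a quotient of a sum of copies of $\OO_P(P)$, so its $H^1$ vanishes. By Riemann--Roch its Euler characteristic is $c_1(\cM)\cdot P$. For the last assertion note that $\cM=\pi^*M/\mathrm{torsion}$, because $\cM$ is generated.
\end{proof}

\subsection{Existence}\label{sec:exist}
Let $F$ be a component of $E$ not contained in $C$. Choose a closed point $y\in F\setminus C$ at which $E$ is regular. Complete an equation of $F$ to a regular system of parameters at $y$ by an element $u$, and let $D$ be the closure in $Y$ of $\Spec\OO_{Y,y}/(u)$. This integral curve is finite over $X$, so it is local. Thus $A=H^0(\OO_D)$ is a discrete valuation ring, $D$ meets $E$ only at $y$, and $D\cdot F=[k(y):k]$.

Choose a minimal system of generators $R^n\to A$, and put
\[
\cK=\ker(\OO_Y^n\to\OO_D),\qquad \cM_D=\cK^\vee .
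\]

\begin{lemma}\label{lem:exist}
The sheaf $\cM_D$ is a Wunram bundle with no trivial direct summand. Its determinant is $\OO_Y(D)$ and its rank is $m(F)(D\cdot F)$.
\end{lemma}

\begin{proof}
The sheaf $\cK$ is locally free with determinant $\OO_Y(-D)$. Since $R^n\to A$ is onto and $D$ is affine, $H^1(\cK)\cong H^1(\OO_Y)^n$. Dualizing gives
\[
0\to\OO_Y^n\to\cM_D\to\OO_D(D)\to0 .
\]
By Lemma~\ref{lem:H}(3) this sequence is exact on global sections, so $\cM_D$ is generated. By Lemma~\ref{lem:H}(5), $\mm\OO_Y=\OO_Y(-Z)$ at $y$. Hence $n=\ell(A/\mm A)=Z\cdot D$.

By minimality $H^0(\cK)\subset\mm R^n$. So every section of $\cK$ vanishes at the generic point of $F$, where $\cK=\OO_Y^n$. Therefore $\cK$ has no trivial summand.
\end{proof}

\subsection{Uniqueness}
Let $F$ be a component of $E$ disjoint from $C$, so that $H^1(\OO_F)=0$. Call a sheaf \emph{acyclic} if $H^0=H^1=0$. Non-zero acyclic $\OO_F$-modules exist. Indeed, take a line bundle $\cA$ of negative degree on $F$. A basis of $H^1(\cA)$ over the field $H^0(\OO_F)$ defines an extension of a sum of copies of $\OO_F$ by $\cA$, and this extension is acyclic.

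Let $\cS_F$ be a non-zero acyclic $\OO_F$-module of minimal rank $e_F$. Acyclic $\OO_F$-modules are torsion-free, so by minimality \emph{the only acyclic subsheaves and quotients of $\cS_F$ are $0$ and $\cS_F$}. If $k$ is algebraically closed, then $\cS_F=\OO_F(-1)$.

\begin{lemma}\label{lem:lift}
Let $\cM$ be a generated vector bundle on $Y$.
\begin{enumerate}
\item $\Hom(\cM,\cS_F)=0$, and $\Ext^1(\cM,\cS_F)$ has length $e_F\,(c_1(\cM)\cdot F)$.
\item In any non-split extension $\xi\colon 0\to\cS_F\to\cG\to\cM\to0$, the sheaf $\cG$ is generated.
\item For such a $\xi$ and any Wunram bundle $\cM'$, every element of $\Ext^1(\cM',\cS_F)$ is of the form $f^*\xi$ for some $f\colon\cM'\to\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vanishing holds because $\cM$ is generated and $H^0(\cS_F)=0$. The length follows from Riemann--Roch on $F$.

(2) We have $H^0(\cG)=H^0(\cM)$. So the subsheaf $\cG'$ generated by $H^0(\cG)$ maps onto $\cM$, bijectively on global sections. Let $\cS'=\cG'\cap\cS_F$ be the kernel. Then $H^0(\cS')=0$, and $H^1(\cS')=\Hb(\cS')$ embeds in $\Hb(\cG')=0$. So $\cS'$ is acyclic. It is non-zero because $\xi$ does not split. Hence $\cS'=\cS_F$ and $\cG'=\cG$.

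(3) The map $\Ext^1(\cM',\cS_F)\to\Ext^1(\cM',\cG)$ has image in $\Hb(\cM'^\vee\otimes\cG)$. This module vanishes by (2) and Lemma~\ref{lem:H}(2). The long exact sequence of $\Hom(\cM',-)$ gives the claim.
\end{proof}

Since $R$ is henselian, vector bundles on $Y$ satisfy the Krull--Schmidt theorem, and the indecomposable ones have local endomorphism rings.

\begin{theorem}\label{th:bundles}
Let $Y$ be any resolution. For each component $F$ of $E$ with $a(F)\geq0$ there is a unique indecomposable Wunram bundle $\cM_F$ of positive degree on $F$. It has degree zero on the other components, and $\rk\cM_F=m(F)(c_1(\cM_F)\cdot F)$. If $k$ is algebraically closed, then $\cM_F\cong\cM_D$ and $c_1(\cM_F)\cdot F=1$. The only other indecomposable Wunram bundle is $\OO_Y$.
\end{theorem}

\begin{proof}
Let $\cM$ and $\cM'$ be indecomposable Wunram bundles of positive degree on $F$. To show that they are isomorphic we may pull back to a higher resolution. So by Proposition~\ref{prop:small}(3) we may assume that $F$ is disjoint from $C$. By Lemma~\ref{lem:lift} there are non-zero classes $\xi\in\Ext^1(\cM,\cS_F)$ and $\xi'\in\Ext^1(\cM',\cS_F)$, and maps $f\colon\cM'\to\cM$ and $g\colon\cM\to\cM'$, with $f^*\xi=\xi'$ and $g^*\xi'=\xi$. Then $1-fg$ kills $\xi$, so it is not a unit of the local ring $\End(\cM)$. Hence $fg$ is a unit, and $\cM\cong\cM'$.

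A non-trivial indecomposable Wunram bundle has positive degree on some component of $E$, by Lemma~\ref{lem:trivial}. That component is not in $C$, by Proposition~\ref{prop:wunram}(2).

Finally, the indecomposable summands of $\cM_D$ are non-trivial Wunram bundles. Their degrees are non-negative, so they have degree zero on every component other than $F$, and hence positive degree on $F$. By uniqueness $\cM_D\cong\cM_F^j$ for some $j\geq1$, and Lemma~\ref{lem:exist} gives the rank. If $k$ is algebraically closed, then $D\cdot F=1$ and $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vertices}]
Given a crepant divisor $F$, choose a small resolution on which it appears and put $M_F=H^0(\cM_F)$. By Proposition~\ref{prop:colength} and \eqref{eq:hom}, this is an indecomposable special module with full sheaf $\cM_F$. It does not depend on the resolution, because by uniqueness $\cM_F$ pulls back to $\cM_F$. Assertion (1) follows from Theorem~\ref{th:bundles}. It shows that the $M_F$ are non-free and pairwise non-isomorphic.

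Let $M$ be special. By Proposition~\ref{prop:small}(5) it has a small adapted resolution. There its full sheaf is a Wunram bundle, hence a direct sum of copies of $\OO_Y$ and of bundles $\cM_F$ with $F$ crepant. So $M\cong R^s\oplus\bigoplus M_F^{n_F}$. This proves the bijection. It also proves (2), since $c_1(M)\cdot F$ determines $n_F$.

By Lemma~\ref{lem:H}(1), $R$ is rational if and only if $C=0$. Assertion (3) now follows from Proposition~\ref{prop:small}(1), (2) and (4).
\end{proof}

\begin{remark}
The divisors with $a(F)>0$ also correspond to modules. If $k$ is algebraically closed, Theorem~\ref{th:bundles} and Proposition~\ref{prop:colength} attach to each of them an indecomposable torsion-free module $H^0(\cM_F)$ of rank $m(F)$, whose colength in its double dual is exactly $a(F)$.
\end{remark}

\section{The multiplication formula}

Let $M$ be a non-free indecomposable reflexive module, with almost split sequence \eqref{eq:AR}. Let $Y$ be a small resolution adapted to $T$, $N$, $M$ and $\omega_R$. If $M=M_F$, assume also that $F$ appears on $Y$ and is disjoint from $C$. By Proposition~\ref{prop:small}(5), every sufficiently high small resolution has these properties. Let $\cH$ be the homology of \eqref{eq:ARY}, that is, $\cH=\ker(\cN\to\cM)/\cT$.

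\subsection{Extensions which are exact on global sections}
For generated sheaves $\cG$ and $\cV$, let $\EE(\cG,\cV)\subset\Ext^1(\cG,\cV)$ consist of the extensions which remain exact on global sections. Thus $\eta\in\EE(\cG,\cV)$ if and only if $s^*\eta=0$ in $H^1(\cV)$ for every $s\colon\OO_Y\to\cG$. The middle term of such an extension is generated.

Suppose that $\cG$ is locally free along $C$. Then $\eta$ restricts to an extension $\eta|_C$ on $C$. Since $H^1(\cV)\cong H^1(\cV|_C)$ by Lemma~\ref{lem:H}(2), we get
\begin{equation}\label{eq:E}
\eta\in\EE(\cG,\cV)\iff s^*(\eta|_C)=0\ \text{ for all }s\in H^0(\cG).
\end{equation}
In particular $\Hb(\cG^\vee\otimes\cV)\subset\EE(\cG,\cV)$ when $\cG$ is a vector bundle.

\begin{lemma}\label{lem:compare}
Let $\cG$ be generated, and let $q\colon\cG\to\cM$ be bijective on global sections. Let $\cV$ be a generated full sheaf with $\EE(\cG,\cV)\neq0$. Then $\cH$ is a quotient of $\ker q$.
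\end{lemma}

\begin{proof}
Take a non-split extension $0\to\cV\to\cN'\to\cG\to0$ in $\EE(\cG,\cV)$. Its global sections form an exact sequence $0\to V\to N'\to M\to0$, and $N'$ is reflexive because $V$ and $M$ have depth two. This sequence does not split, since by \eqref{eq:hom} a retraction $N'\to V$ would give a retraction $\cN'\to\cV$. So $N'\to M$ lifts to a map $f\colon N'\to N$. We have $f(V)\subset T$ and $N=T+f(N')$.

By \eqref{eq:hom}, $f$ induces a map $\cN'\to\cN$ over $\cM$, with $f(\cV)\subset\cT$ and $\cN=\cT+f(\cN')$. Therefore $\ker(\cN\to\cM)=\cT+f(\ker(\cN'\to\cM))$. So $\ker q=\ker(\cN'\to\cM)/\cV$ maps onto $\cH$.
\end{proof}

\begin{lemma}\label{lem:tau}
If $\Hb(\cM^\vee)=0$, then $\cT\cong\cM\otimes\omega_Y(C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}(2), $\Hb(\cM^\vee\otimes\cT)=0$. By Lemma~\ref{lem:H}(4), the natural isomorphism $\cT|_U\to(\cM\otimes\omega_Y)|_U$ extends to an injective map $\cT\to\cM\otimes\omega_Y(C)$. Its image contains the sections $s\otimes\beta$ with $s\in M$ and $\beta\in\omega_R$, and these generate the target.
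\end{proof}

\subsection{The homology of an almost split sequence}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
(1) We assume $\cH\neq0$ and show that $M$ is special. Lemma~\ref{lem:compare} with $\cG=\cM$ gives
\[
\EE(\cM,\OO_Y)=0,\qquad\EE(\cM,\cT)=0 .
\]
The first vanishing implies $\Hb(\cM^\vee)=0$. So $\cT|_C\cong\cM\otimes\omega_C$ by Lemma~\ref{lem:tau}.

Let $s_1,\dots,s_n$ generate $M$. Every class in $H^1((\cM^\vee\otimes\cT)|_C)$ lifts to $Y$. So the second vanishing and \eqref{eq:E} show that
\[
(s_1^*,\dots,s_n^*)\colon H^1(\cM^\vee\otimes\cM\otimes\omega_C)\longrightarrow H^1(\cM\otimes\omega_C)^n
\]
is injective. By duality the map
\[
\Hom(\cM|_C,\OO_C)^n\longrightarrow\End(\cM|_C),\qquad(\phi_i)\mapsto\sum s_i\circ\phi_i,
\]
is onto. Thus $\cM|_C$ is a direct summand of $\OO_C^n$, and it has degree zero on every component of $C$. By Proposition~\ref{prop:wunram}, $M$ is special.

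(2) Let $M=M_F$. Then $\Hb(\cM^\vee)=0$, and so $\Hb(\cM^\vee\otimes\cT)=0$.

We first show that $\cH\neq0$. Otherwise \eqref{eq:ARY} would be a non-zero class $\eta\in\EE(\cM,\cT)$. By Lemma~\ref{lem:trivial}, on each connected component of $C$ the bundle $\cM$ has a basis consisting of elements of $M$. So \eqref{eq:E} gives $\eta|_C=0$. Then $\eta\in\Hb(\cM^\vee\otimes\cT)=0$, a contradiction.

Next we show that $\cH$ is a quotient of $\cS_F$. By Lemma~\ref{lem:lift} there is a non-split extension $0\to\cS_F\to\cG\to\cM\to0$. The sheaf $\cG$ is generated, it has the same global sections as $\cM$, and it equals $\cM$ near $C$. By Lemma~\ref{lem:tau}, $\cT\cong\cM\otimes\omega_Y$ near $F$. Duality for the divisor $F\subset Y$ therefore gives
\[
\Ext^1_Y(\cS_F,\cT)\cong\Hom_F(\cM^\vee\otimes\cS_F,\omega_F).
\]
This module is dual to $\Ext^1(\cM,\cS_F)$, so it is non-zero. Since $\Ext^2(\cM,\cT)=0$, there is a class $\eta\in\Ext^1(\cG,\cT)$ with non-zero image in $\Ext^1(\cS_F,\cT)$. The restriction $\eta|_C$ lifts to $\Ext^1(\cM,\cT)$. Subtracting the pullback of such a lift, we may assume $\eta|_C=0$, and the image of $\eta$ in $\Ext^1(\cS_F,\cT)$ does not change. By \eqref{eq:E}, $\eta$ is now a non-zero element of $\EE(\cG,\cT)$. Lemma~\ref{lem:compare} shows that $\cH$ is a quotient of $\cS_F$.

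In particular $H^1(\cH)=0$, and the support of $\cH$ misses $C$. The sheaves $\cT$ and $\ker(\cN\to\cM)$ both have $T$ as their module of sections, so $H^0(\cH)=0$ by Lemma~\ref{lem:H}(3). Thus $\cH$ is a non-zero acyclic quotient of $\cS_F$, and $\cH\cong\cS_F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gor}]
Here $T=M_F$. The sheaf $\omega_Y(C)$ is trivial, so $F^2=-2$ by adjunction. By Theorem~\ref{th:mult}, $\cN$ has degree one on the neighbours of $F$ and degree zero on all other components of $E$, including $F$ and the components of $C$.

Since $R$ is Gorenstein, $\Ext^1_R(N,R)=0$. By \eqref{eq:hom} this gives $\EE(\cN,\OO_Y)=0$, and hence $\Hb(\cN^\vee)=0$. So $N$ is special by Proposition~\ref{prop:wunram}. By Theorem~\ref{th:vertices}, $N\cong R^s\oplus\bigoplus M_G$, where $G$ runs over the neighbours of $F$. Comparing ranks gives $s=2m(F)-\sum m(G)=-Z\cdot F$. The last assertion is Lemma~\ref{lem:rays}.
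\end{proof}

\section{The quiver of special modules}

In this section $k$ is algebraically closed, and we prove Theorem~\ref{th:edges}. We use the following result.

\begin{theorem}[{\cite[Proposition 3.2.7 and Corollary 3.2.8]{VdB}}]\label{th:VdB}
Let $\bar Y\to\Spec R$ be projective with fibres of dimension at most one, and with $H^0(\OO_{\bar Y})=R$ and $H^1(\OO_{\bar Y})=0$. Let $\bar\cB$ be a generated vector bundle on $\bar Y$ with ample determinant, with $H^1(\bar\cB^\vee)=0$, and with $\OO_{\bar Y}$ as a direct summand. Then $\mathrm{R}\!\Hom(\bar\cB,-)$ is an equivalence from $D^b(\operatorname{coh}\bar Y)$ to the bounded derived category of finitely generated right $\End(\bar\cB)$-modules.
\end{theorem}

\subsection{Contracting the cohomological cycle}
Let $I$ be a finite non-empty set of crepant divisors. Let $Y$ be a small resolution on which they appear and are disjoint from $C$, and on which $\mm\OO_Y=\OO_Y(-Z)$. Put
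\[
B=R\oplus\bigoplus_{F\in I}M_F,\qquad\cB=\OO_Y\oplus\bigoplus_{F\in I}\cM_F,\qquad\Lambda=\End_R(B).
\]
Generators of $B$ define a morphism from $Y$ to a Grassmannian over $R$. Let $\rho\colon Y\to\bar Y$ be the first map of its Stein factorization, and let $\bar\cB$ be the pullback to $\bar Y$ of the universal quotient bundle. Then $\bar\cB$ is generated and has ample determinant. We have $\rho^*\bar\cB=\cB$ and $\rho_*\cB=\bar\cB$. So $\OO_{\bar Y}$ is a summand of $\bar\cB$, and $\End(\bar\cB)=\Lambda$. The morphism $\rho$ contracts exactly the components of $E$ outside $I$, and it is an isomorphism away from them.

By the Leray spectral sequence, $H^1(\bar\cB^\vee)$ embeds in $H^1(\cB^\vee)$. Since $\rho$ maps $C$ into a zero-dimensional subscheme, the image lies in $\Hb(\cB^\vee)=0$. Thus $H^1(\bar\cB^\vee)=0$, and in particular $H^1(\OO_{\bar Y})=0$. So Theorem~\ref{th:VdB} applies, and $\Phi=\mathrm{R}\!\Hom(\bar\cB,-)$ is an equivalence.

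The simple right $\Lambda$-modules are the tops $\Sigma_A$ of the projective modules $\Hom_R(B,A)$, where $A$ runs over the indecomposable summands of $B$. Call $F\in I$ \emph{inner} if all its neighbours in $\Gamma$ belong to $I$. Then $\rho$ is an isomorphism near $F$, and we regard $F$ as a curve on $\bar Y$. Let $\bar Z\subset\bar Y$ be the closed fibre, defined by $\mm\OO_{\bar Y}$.

\begin{lemma}\label{lem:simples}
We have $\Phi(\OO_{\bar Z})=\Sigma_R$. If $F$ is inner, then $\Phi(\OO_F(-1)[1])=\Sigma_{M_F}$.
\end{lemma}

\begin{proof}
The sheaves $\OO_{\bar Y}$ and $\mm\OO_{\bar Y}$ are generated, so $\Ext^1(\bar\cB,-)$ vanishes on them. Hence $\Phi(\OO_{\bar Z})=\Hom_R(B,R)/\Hom_R(B,\mm)=\Sigma_R$. By Lemma~\ref{lem:lift}(1), $\Phi(\OO_F(-1)[1])$ is a module of length one, and it comes from the summand $\cM_F$.
\end{proof}

\subsection{Counting arrows}

\begin{proof}[Proof of Theorem~\ref{th:edges}]
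Define $\Irr_I(A,A')$ like $\Irr(A,A')$, but using only compositions through summands of $B$. This is the part at $A$ of the top of the radical of $\Hom_R(B,A')$. So
\[
\dim\Irr_I(A,A')=\dim\Ext^1_\Lambda(\Sigma_{A'},\Sigma_A).
\]
Since $\rad^2(A,A')$ is a finitely generated $R$-module, $\Irr_I(A,A')=\Irr(A,A')$ for large $I$. We may also assume that $F$ and $G$ are inner. By Lemma~\ref{lem:simples}, the first three numbers are then dimensions of $\Ext$ groups on $\bar Y$ in which one argument is supported on $F$. These can be computed in a neighbourhood of $F$, where $\bar Y=Y$ and $\bar Z=Z$.

\emph{Arrows $M_F\to M_G$.} We need $\Ext^1(\OO_G(-1),\OO_F(-1))$. If $F\neq G$, the sheaf $\mathcal{H}om$ vanishes and the sheaf $\mathcal{E}xt^1$ has length $F\cdot G$. If $F=G$, these two sheaves are $\OO_F$ and $\OO_F(F)$, and $H^1(\OO_F)=H^0(\OO_F(F))=0$.

\emph{Arrows $M_F\to R$.} We need $\Ext^2(\OO_Z,\OO_F(-1))$. As $\OO_F(-1)$ is acyclic, this is
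\[
\Ext^1(\OO_Y(-Z),\OO_F(-1))=H^1\bigl(\OO_{\mathbb P^1}(Z\cdot F-1)\bigr).
\]
Its dimension is $-Z\cdot F$, because $Z\cdot F\leq0$.

\emph{Arrows $R\to M_F$.} We need $\Hom(\OO_F(-1),\OO_Z)$. The annihilator of $\OO_Y(-F)$ in $\OO_Z$ is $\OO_F(F-Z)$. So this space is $H^0(\OO_{\mathbb P^1}(1+F^2-Z\cdot F))$, which has the stated dimension.

\emph{Arrows $R\to R$.} Put $J=\rad^2(R,R)$; we must show that $J=\mm$. The ideal $J$ contains $\mm^2$ and the image of every map $M_F\to R$. For a closed point $y\in Y$, let $V_y\subset\mm$ consist of the elements which vanish at $y$ as sections of $\OO_Y(-Z)$. It has colength one in $\mm$.

Suppose first that $y\notin C$ is a regular point of $E$, lying on the crepant divisor $F$. Take $D$ and $A=H^0(\OO_D)$ as in Section~\ref{sec:exist}. Let $t$ be a uniformizer of $A$ and put $n=m(F)$. Then $\mm A=t^nA$, and $M_F^\vee$ is the module of relations among the generators $1,t,\dots,t^{n-1}$ of $A$. Every coefficient of such a relation is a value of a map $M_F\to R$, so it lies in $J$. For $f\in V_y$ we have $ft^{n-1}\in t^{2n}A=\mm^2A$. Hence $ft^{n-1}=\sum_{i<n}g_it^i$ with $g_i\in\mm^2$, and $f-g_{n-1}\in J$. Thus $V_y\subset J$.

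If $y\in C$, then $y$ is the centre of a crepant divisor, by Proposition~\ref{prop:small}(4). Choose a general point $y'$ of that divisor on a higher small resolution. The sheaf $\OO_Y(-Z)=\mm\OO_Y$ pulls back, so $V_y=V_{y'}\subset J$.

Hence $V_y\subset J$ for all but finitely many closed points $y$. Since $Z^2<0$, the generated line bundle $\OO_Y(-Z)$ has positive degree on some component of $E$, and along that component $V_y$ takes infinitely many values. So $J$ contains two different submodules of colength one of $\mm$, and $J=\mm$.
\end{proof}

\end{document}
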